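# A short proof of the classification of reducible and toroidal Dehn fillings at distance three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang proved that a simple 3-manifold with a reducible and a toroidal Dehn filling at distance 3 is one of the manifolds constructed by Eudave-Muñoz and Wu. We give a short proof. The faces of the intersection graph on the reducing sphere correspond to cycles of two explicit permutations of $\mathbb Z/3n$. Counting these cycles by winding number leaves one configuration for each integer $p\ge2$, and the configuration determines the manifold.

## 1. Introduction

A compact, connected, orientable 3-manifold $M$ is *simple* if it contains no essential sphere, disc, annulus or torus. For slopes on a torus component $\partial_0M$ of $\partial M$, write $M(r)$ for the Dehn filling and $\Delta(r_1,r_2)$ for the minimal intersection number. Write $D^2(a,b)$ for a Seifert fibred space over the disc with two exceptional fibres, of orders $a$ and $b$.

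Suppose that $M$ is simple, $M(r_1)$ is reducible and $M(r_2)$ is toroidal. Oh [O] and Wu [W] proved that $\Delta(r_1,r_2)\le3$, and Boyer and Zhang [BZ] found an example with $\Delta=3$. Eudave-Muñoz and Wu [EW] found infinitely many examples $M_p$, $p\ge2$. These are the double branched covers of the tangles in [EW, Figure 4.1(a)], also shown in [K, Figure 1]. Kang [K, Theorems 1.1 and 1.2] proved that there are no others. He reports that S. Lee obtained this independently.

**Theorem 1.** *Let $M$ be simple, with $M(r_1)$ reducible, $M(r_2)$ toroidal and $\Delta(r_1,r_2)=3$. Then for some $p\ge2$ there is a homeomorphism $M\to M_p$ taking $r_1$ to $1/3$ and $r_2$ to $1/0$. In particular, $M(r_1)=L(3,1)\,\#\,L(2,1)$, and $M(r_2)$ is not Seifert fibred. Moreover, $M(r_2)$ is a union $D^2(2,p)\cup D^2(2,p+2)$ along an incompressible torus on which the two fibres meet once.*

**What is new.** The theorem is Kang's, and the contribution here is the proof.

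The simplest earlier proof I know is the one in [K]. It starts from the result of Lee, Oh and Teragaito [LOT] that the torus can be taken to have two punctures. It quotes a theorem of Lee [L] for the case where $M(r_2)$ contains a Klein bottle. In the remaining case it carries out a long analysis of bigons and trigons, based on [L] and on Gordon and Luecke [GL2]. It then describes $M$ by surgery on a five-component link, and finds the coefficients by tangle calculations and further Dehn filling theorems.

We keep the same starting point and replace everything after it by one elementary count, Proposition 6. Klein bottles and additional boundary components need no separate treatment. We use nothing from [K], [L] or [GL2] as a black box, and we need no surgery description or computer calculation. The proof also shows that a minimal reducing sphere meets the filling solid torus in exactly $2p$ discs.

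Several ingredients are familiar. Encoding curves by interval exchanges is classical. Lemma 4 is a case of the averaging principle for juggling patterns [BEGW]. Step 4 of Proposition 6 was suggested by the index counts in [GL2, L, K], and building Seifert pieces from faces is standard [GL2]. Recognising a manifold by showing that its intersection graphs are unique follows [G].

## 2. Setting and quoted results

Choose a reducing sphere $S\subset M(r_1)$ and an essential torus $T\subset M(r_2)$, each meeting the filling solid torus in as few meridian discs as possible. Put $P=S\cap M$ and $F=T\cap M$. Let $n$ be the number of components of $\partial P$.

The following set-up is standard [LOT, §2]. We have $n\ge3$, and $P$ and $F$ are incompressible. They can be made transverse so that:

- each component of $\partial P$ meets each component of $\partial F$ in three points;
- no circle of $P\cap F$ bounds a disc in either surface;
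- no arc of $P\cap F$ is boundary-parallel in either surface.

The arcs of $P\cap F$ are the *edges* of graphs $G_S\subset S$ and $G_T\subset T$, whose vertices are the meridian discs. Orient $\partial F$ as the boundary of $F$. Two vertices of $G_T$ have the *same sign* if their boundaries are homologous on $\partial_0M$. An edge of $G_T$ is *positive* if its ends lie on vertices of the same sign, and *negative* otherwise.

We quote three facts about $G_T$ and one about the examples. All four predate [K].

**(A)** *$G_T$ has exactly two vertices $v_1,v_2$* [LOT, Theorem 1.3].

**(B)** *Every family of mutually parallel edges of $G_T$ has fewer than $n$ members.* The bounds are $n-1$ for negative edges [GLi; LOT, Lemma 2.6(1)] and $n/2+1$ for positive edges [W, Lemma 1.5; LOT, Lemma 2.5(1)].

**(C)** *For some component $x$ of $\partial P$, the subgraph of $G_T$ formed by the vertices and the positive edges with an end on $x$ has no disc face.* By [LOT, Theorem 4.4] this holds whenever $x$ is not a label of a Scharlemann cycle. At most two of the $n\ge3$ components are such labels [GL1; LOT, Lemma 2.4(2)].

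**(D)** *For $p\ge2$, the manifold $M_p$ is simple and $M_p(1/3)=L(3,1)\,\#\,L(2,1)$. The filling $M_p(1/0)$ is irreducible, toroidal and not Seifert fibred, and it is a union $D^2(2,p)\cup D^2(2,p+2)$* [EW, Lemma 4.1 and its proof, Theorem 4.2].

The only use of (C) is the following observation, which is proved as in [K].

**Lemma 2.** *The vertices $v_1$ and $v_2$ have opposite signs.*

*Proof.* Otherwise all edges of $G_T$ are positive. Six edge ends lie on $x$, so the subgraph in (C) has two vertices and at least three edges. Since $\chi(T)=0$, it has a disc face. This contradicts (C). ∎

So $\partial F$ cuts $\partial_0M$ into two annuli $H_B$ and $H_W$. Both ends of $H_B$ lie on one side of $F$, which we call black. Both ends of $H_W$ lie on the other side, which we call white. The arcs of $\partial P$ in $H_B$ and in $H_W$ are the black and the white *corners*.

The edges and the corners of one colour form disjoint simple closed curves, the *circuits* of that colour. The circuits are exactly the boundary components of the faces of $G_S$. We do not assume that $G_S$ is connected.

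## 3. Two permutations

From now on, intervals are intervals of integers.

Both vertices of $G_T$ have valence $3n$, so they carry the same number $e$ of loops. The graph therefore has the usual standard form [G, Lemma 5.2]. That is, we can identify $T$ with $\mathbb R^2/\mathbb Z^2$ so that:

- $v_1$ is centred at $(0,0)$ and $v_2$ at $(\frac12,\frac12)$;
- the loops are horizontal;
- every other edge is parallel to one of the segments $a_1,a_2,a_3,a_4$ from $(0,0)$ to $(\frac12,\frac12)$, $(-\frac12,\frac12)$, $(-\frac12,-\frac12)$, $(\frac12,-\frac12)$, respectively.

Let $w_i\ge0$ be the number of edges parallel to $a_i$. Then, using (B),
$$w_1+w_2+w_3+w_4+2e=3n,\qquad w_i<n,\qquad e<n. \tag{1}$$

Number the edge ends on $\partial v_1$ anticlockwise by $\mathbb Z/3n$, beginning at $0$ with those parallel to $a_1$. They fall into consecutive, possibly empty, intervals $A_1,A_2,E,A_3,A_4,E'$ of sizes $w_1,w_2,e,w_3,w_4,e$. Put
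$$u=w_1+w_2,\qquad b=u+e,\qquad U=A_1\cup A_2,\qquad U'=A_3\cup A_4 .$$
Thus $U=[0,u)$, $E=[u,b)$, and $U'$ begins at $b$.

The involution $\sigma(z)=(\frac12,\frac12)-z$ of $T$ exchanges the two vertices and reverses each $a_i$. We may draw $G_T$ so that $\sigma$ preserves it. Write $x'=\sigma(x)$ for the edge ends on $\partial v_2$.

Let $\iota$ be the involution of $\mathbb Z/3n$ that reverses each $A_i$ and equals $x\mapsto u-1-x$ on $E\cup E'$. The edges are then as follows:

- for $x\in A_i$, an edge joins $x$ to $(\iota x)'$;
- for $x\in E\cup E'$, loops join $x$ to $\iota x$, and $x'$ to $(\iota x)'$.

By Lemma 2, the numberings of $\partial v_1$ and $\partial v_2$ run in opposite directions on $\partial_0M$. So each colour has a parameter $s\in\mathbb Z/3n$ such that its corners join $x$ to $(u-1+s-x)'$ for all $x$. Call the two parameters $s_B$ and $s_W$.

Following $\partial P$ across $H_B$ and then across $H_W$ takes $x$ to $x+s_W-s_B$. Each component of $\partial P$ meets $\partial v_1$ three times, so
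$$s_W-s_B\equiv\pm n \pmod{3n}. \tag{2}$$

Now follow an edge, and then a corner with parameter $s$. Ignoring primes, this gives the permutation $f_s(x)=u-1+s-\iota x$ of $\mathbb Z/3n$. By (1), its *steps* $f_s(x)-x$ are:

| $x$ in | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $E\cup E'$ |
|---|---|---|---|---|---|
| step | $t_1=s+w_2$ | $t_2=s-w_1$ | $t_3=s+w_4$ | $t_4=s-w_3$ | $s$ |

An edge followed by a corner changes the vertex of $G_T$ exactly when the edge is a loop. Call a cycle of $f_s$ *even* or *odd* according to the number of its points in $E\cup E'$. An even cycle of length $\ell$ gives two oriented circuits with $\ell$ edges each. An odd cycle gives one oriented circuit with $2\ell$ edges. The one-edge circuits come from the fixed points in the $A_i$.

Let $N_B$ and $N_W$ be the numbers of unoriented black and white circuits with at least two edges. We have shown:

> $N_B$ is the number of cycles of $f_{s_B}$, where odd cycles count $\frac12$ and fixed points in the $A_i$ are not counted. The same holds for $N_W$ and $f_{s_W}$.

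We may make three changes of convention.

- We may *exchange the colours*.
- We may *reflect* $T$ in the vertical axis. This renumbers by $x\mapsto u-1-x$, exchanges $w_1\leftrightarrow w_2$ and $w_3\leftrightarrow w_4$, and negates $s_B$ and $s_W$.
- We may apply the *half-turn* $z\mapsto-z$. This renumbers by $x\mapsto x-b$, exchanges $(A_1,A_2,E)$ with $(A_3,A_4,E')$, and preserves $s_B$ and $s_W$.

Let $c$ be the number of components of $G_S$. The next lemma records what we need from the planarity of $G_S$.

**Lemma 3.**

(i) *There are $2n+2c$ circuits, and all but at most $2c-2$ of them bound disc faces of $G_S$. In particular, $N_B+N_W\ge2n+2$.*

(ii) *If $s_B=0$, then $e\le2c$.*

*Proof.* (i) The graph $G_S$ has $n$ vertices and $3n$ edges. By Euler's formula it has $2n+2c$ circuits and $2n+c+1$ faces. The difference is $c-1$, so at most $2(c-1)$ circuits belong to faces with more than one boundary component. A circuit bounding a disc face has at least two edges, because no edge is boundary-parallel in $P$.

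(ii) Let $\Gamma$ be the union of all edges and corners. Attach a disc to $\Gamma$ along each component of $\partial P$ and along each circuit. The result $\Sigma$ is a disjoint union of $c$ spheres.

The exchange $x\leftrightarrow x'$ takes edges to edges, and corners to corners of the same colour. So it defines an involution of $\Gamma$, which extends to $\Sigma$ by coning.

If $s_B=0$, each $x\in E$ gives a black circuit passing through $x,\ \iota x,\ x',\ (\iota x)'$ in this order. The involution rotates the corresponding disc by $\pi$. Hence it has at least $e$ isolated fixed points. An involution of a sphere has at most two isolated fixed points, so $e\le2c$. ∎

## 4. Counting cycles

Fix an integer representative $s$ with $|s|\le3n/2$, and regard the steps in the table as integers. Repeating the six intervals with period $3n$ lifts $f_s$ to a permutation of $\mathbb Z$.

Call a cycle of $f_s$ on $\mathbb Z/3n$ *trapped* if its steps sum to zero. Otherwise they sum to $\pm3nk$ for some $k\ge1$, the *winding number* of the cycle. A trapped cycle lifts to finite orbits in $\mathbb Z$. A cycle of winding number $k$ lifts to exactly $k$ infinite orbits.

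**Lemma 4.** *A trapped cycle lifts to an orbit inside $U$ or inside $U'$, or else $s=0$ and it is a fixed point in $E\cup E'$. The winding numbers of the other cycles sum to $|s|$. If $s>0$, every infinite orbit passes exactly once through each window $[a,a+s)$ with $a\equiv0$ or $b \pmod{3n}$.*

*Proof.* By reflection we may assume $s\ge0$. Divide $\mathbb Z$ into *blocks*: the translates of $U$, of $U'$, and of the single points of $E\cup E'$. The map $f_0$ preserves each block, and $f_s=f_0+s$. So if $a$ is the first point of a block, then
$$f_s\big([a,\infty)\big)=[a+s,\infty).$$
Hence no orbit moves to an earlier block. A finite orbit therefore stays in one block, and an infinite orbit runs from $-\infty$ to $+\infty$.

The set $[a,a+s)$ consists of the points at which an orbit enters $[a,\infty)$ from outside. So it contains exactly one point of each infinite orbit, and no other points. In particular there are exactly $s$ infinite orbits. ∎

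Let $z$ and $z'$ be the numbers of trapped cycles in $U$ and in $U'$ that are not fixed points. Put $g=\gcd(t_1,t_2)$ and $g'=\gcd(t_3,t_4)$.

**Lemma 5.** *If $z>0$, then*
$$t_1\ge g,\qquad t_2\le-g,\qquad z\le g-|s|,\qquad g<n-|s|.$$
*In particular $z<n-2|s|$ and $|s|<n/2$. The same holds for $z',g',t_3,t_4$.*

*Proof.* Such a cycle has both a positive and a negative step. Since $t_1-t_2=u$, we get $t_1>0>t_2$. This gives the first two inequalities. It also gives $g\le\min(w_2+s,\,w_1-s)<n-|s|$.

Modulo $u$ both steps equal $t_1$, so the cycle is a full residue class modulo $g$ in $[0,u)$. It also lies in $f_s(U)=[s,u+s)$. So it avoids the first $|s|$ points of $U$ if $s\ge0$, and the last $|s|$ points if $s<0$. Hence $|s|<g$, and at most $g-|s|$ residue classes are available. ∎

**Proposition 6.** *After changes of convention, there is an integer $p\ge2$ such that*
$$s_B=0,\qquad s_W=n,\qquad w_1=w_2=w_3=n-e,\qquad w_4=e=2c,\qquad n=pe .$$

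*Proof.* **Step 1: normalisation.** Take representatives with $|s_B|,|s_W|\le3n/2$. By (2), $|s_B|+|s_W|\le2n$. So by Lemmas 3(i) and 4, some trapped cycle contributes to $N_B+N_W$. We may assume it is black. Put $s=s_B$. Lemmas 4 and 5 give $|s|<n/2$.

After a reflection if necessary, $s_W=n+s$. Since $n+s>n/2$, no trapped cycle contributes to $N_W$. From now on, a *white cycle* means a cycle of $f_{n+s}$ that is not trapped. The symbols $t_i,z,z',g,g'$ refer to the black map $f_s$. Lemma 4 gives
$$N_W\le n+s,\qquad N_B\le\begin{cases}z+z'+|s|&\text{if } s\ne0,\\ z+z'+e&\text{if } s=0.\end{cases} \tag{3}$$
In the second case, the $2e$ fixed points in $E\cup E'$ are odd cycles and contribute $e$.

The white step is $\tau_i=n+t_i$ on $A_i$, and $n+s$ on $E\cup E'$.

**Step 2: both $z$ and $z'$ are positive.** Suppose first that $s\ne0$. Then (3) and Lemma 3(i) give $z+z'\ge n+2-2|s|$. Each of $z$ and $z'$ is less than $n-2|s|$, so both are positive.

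Now suppose that $s=0$ and, using the half-turn if necessary, that $z=0$. Then $f_0$ is the identity on $U$, so every white step outside $U'$ equals $n$. Put $m=\min(w_3,w_4)$. Each cycle counted by $z'$ meets both $A_3$ and $A_4$, so $z'\le m$.

An infinite white orbit passes through the successive windows $[b,b+n)+3nj$. Let $y_j\in[0,n)$ be its position in the $j$-th window. If $y_j<m$, that point lies in $A_3$ and its step leaves $U'$, so $y_{j+1}\equiv y_j+w_4\pmod n$. If also $y_{j+1}<m$, then $y_{j+1}=y_j+w_4-n<y_j$.

This cannot continue forever, so every white cycle meets $[b+m,b+n)$. Thus $N_W\le n-m$, and $N_B+N_W\le n+e<2n$. This contradicts Lemma 3(i).

**Step 3: the basic inequality.** We claim that
$$g+g'+N_W\ge2n+|s|,\quad\text{with equality only if } s=0 \text{ and } e=2c. \tag{4}$$

If $s\ne0$, then (3) and Lemma 5 give $N_B\le g+g'-|s|$. Lemma 3(i) then gives strict inequality in (4).

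If $s=0$, then all $w_i$ are positive by Step 2. So no black or white step on an $A_i$ is zero modulo $3n$, and there are no one-edge circuits. Hence
$$2n+2c=N_B+N_W\le g+g'+e+N_W,$$
and (4) follows from Lemma 3(ii).

Since $N_W\le n+s$, (4) gives $g+g'\ge n$. Therefore
$$\tau_1+\tau_3\ \ge\ 2n+g+g'\ \ge\ 3n. \tag{5}$$
We also record that when $s=0$, all white steps are positive, and (1) gives
$$\tau_2+\tau_4-2e=\tau_1+\tau_3-3n. \tag{6}$$

**Step 4: equality holds in (5).** Suppose that $\tau_1+\tau_3>3n$. Put
$$J=[\,w_1,\ w_1+|\tau_2|\,),\qquad J'=[\,b+w_3,\ b+w_3+|\tau_4|\,).$$
We claim that every white cycle meets $J\cup J'$. Suppose that a white cycle of winding number $k$ does not.

Since $w_1+\tau_2=n+s$, the window $[0,n+s)$ lies in $A_1\cup J$. By Lemma 4, the cycle therefore has at least $k$ points in $A_1$. Similarly it has at least $k$ points in $A_3$.

All its steps are positive. Indeed, a step of zero occurs only at a fixed point, and only $\tau_2$ and $\tau_4$ can be negative. If $\tau_2<0$, an orbit in $A_2$ moves left until it reaches $J$. The same applies to $\tau_4$ and $J'$.

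Summing the steps gives $3nk\ge k(\tau_1+\tau_3)$, a contradiction. This proves the claim.

By Lemma 5, $\tau_2\le n-g$ and $\tau_2=n+s-w_1>-|s|>g-n$. So $|J|\le n-g$, and likewise $|J'|\le n-g'$. Hence
$$N_W\le|J|+|J'|\le2n-g-g'.$$
By (4), we must have $s=0$, $e=2c>0$ and $N_W=|J|+|J'|$. In particular, no white cycle meets both $J$ and $J'$.

By (6), $\tau_2+\tau_4>2e$. After a half-turn we may assume $\tau_4>e$, that is, $w_3<n-e$. Consider the white orbit in $\mathbb Z$ of $u$, the first point of $E$. It is increasing, and it passes through the window $[0,n)=A_1\cup J$.

Every point of $A_1$ lies before $u$ and is mapped beyond $u$, since $\tau_1=n+w_2>u$. So the orbit meets $J$. It also contains $u+n=b+(n-e)$, which lies in $J'=[b+w_3,b+n)$. This is a contradiction.

**Step 5: the equality case.** Equality in (5) gives $t_1=g$, $t_3=g'$ and $g+g'=n$. Since $N_W\le n+s$, equality also holds in (4). Thus
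$$s=0,\qquad e=2c,\qquad N_W=n,\qquad w_2=g,\qquad w_4=g'.$$
The white winding numbers sum to $n=N_W$. So every white cycle is even and has winding number 1.

Suppose that $\tau_2<e$. Then the white image of $0\in A_1$ is $u+\tau_2$, which lies in $E$. Being even, this cycle has at least two steps equal to $n$, as well as the step $\tau_1>n$. Its steps then sum to more than $3n$, which is impossible.

So $\tau_2\ge e$, and likewise $\tau_4\ge e$. By (6) both equal $e$, which means $w_1=w_3=n-e$.

Finally, $w_2+w_4=n$, so after a half-turn $w_2\ge n/2$. Since $w_2=g$ divides $w_1$ and $0<w_1<n$, we get $w_2=w_1=n-e$. Hence $w_4=e$. Since $w_4=g'$ divides $w_3=n-e>0$, we have $n=pe$ with $p\ge2$. ∎

## 5. Proof of Theorem 1

### Four discs

Take the values in Proposition 6. The black map exchanges $A_1$ and $A_2$, and rotates the $n$ points of $U'$ by $e$. The white map exchanges $A_1$ and $A_3$. Each remaining white cycle has $p-1$ points in $A_2$, followed by one point in each of $E$, $A_4$ and $E'$. So the circuits include these four kinds:

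| kind | edges | number |
|---|---|---|
| black bigons | parallel to $a_1$ and $a_2$ | $n-e$ |
| black $p$-gons | parallel to $a_3$ or $a_4$ | $e$ |
| white bigons | parallel to $a_1$ and $a_3$ | $n-e$ |
| white $(p+2)$-gons | loops, or parallel to $a_2$ or $a_4$ | $e$ |

Each kind has at least $e=2c$ members. By Lemma 3(i), some circuit of each kind bounds a disc face of $G_S$. Choose one such face of each kind. Their interiors miss $F$, because no circle of $P\cap F$ bounds a disc in $P$.

### The toroidal filling

Fix a colour, and let $H$ be its annulus. Let $D$ be the chosen bigon and $D'$ the chosen $q$-gon of that colour, where $q=p$ for black and $q=p+2$ for white.

Let $\widehat H$ be the part of the filling solid torus of $M(r_2)$ bounded by $H\cup v_1\cup v_2$. The union $V$ of $\widehat H$ and a thickening of $D$ consists of two balls glued along two discs. So $V$ is a solid torus.

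It meets $T$ in an annulus $R$, made of the two vertices and the two thickened edges of $D$. The core $\varphi$ of $R$ is the essential curve $a_1\cup a_2$ for black, and $a_1\cup a_3$ for white. It passes through the thickened $D$ twice in the same direction, so it winds twice around $V$.

Put $R'=\overline{\partial V\setminus R}$ and $R''=\overline{T\setminus R}$. Both are annuli, and compressing the closed surface $F\cup H$ along $D$ gives the torus $R'\cup R''$.

The annulus $R'$ is a cyclic chain of four rectangles: two copies of $D$ and two strips of $H$. Each corner of $D'$ runs along one of the strips, so it is a spanning arc of $R'$.

Each edge of $D'$ is a spanning arc of $R''$, as one sees in $\mathbb R^2/\mathbb Z^2$. For black, $a_3$ and $a_4$ join opposite sides of the horizontal zigzag $a_1\cup a_2$. For white, $a_2$, $a_4$ and the loops join opposite sides of the diagonal $a_1\cup a_3$.

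Hence $\partial D'$ crosses the core of $R'$ exactly $q$ times, always in the same direction. In particular it is essential in $R'\cup R''$, and compressing along $D'$ gives a sphere.

Let $Y$ be a regular neighbourhood in $M$ of the union of $\partial_0M$, $F$ and the four discs. We have shown that $\partial Y$ consists of $\partial_0M$ and two spheres. Since $M$ is irreducible, these spheres bound balls. The balls lie outside $Y$, because $Y$ is connected and contains $\partial_0M$. Thus
$$M=Y\cup(\text{two balls}). \tag{7}$$

It follows that $T$ separates $M(r_2)$. Each side is the union along $R'$ of the solid torus $V$ and a solid torus with meridian disc $D'$. The annulus $R'$ winds twice around the first and $q$ times around the second. So that side is a $D^2(2,q)$ with fibre $\varphi$, and
$$M(r_2)=D^2(2,p)\cup_T D^2(2,p+2). \tag{8}$$
The two fibres have classes $(1,0)$ and $(1,1)$ on $T$, so they can be isotoped to meet exactly once.

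### The integer $p$ determines $(M,r_1,r_2)$

Circuits of one colour are disjoint. So every circuit either bounds one of the four discs or lies on one of the two compressed spheres. In both cases it is null-homotopic in $M$.

Since $P$ is incompressible, each circuit, pushed slightly into its face, bounds a disc in $P$. That disc contains no vertex of $G_S$, so the face is a disc. Hence $G_S$ is connected. Thus $c=1$, $e=2$ and $n=2p$, and all the numbers in Proposition 6 are determined by $p$.

Suppose two triples $(M,r_1,r_2)$ give the same $p$. Their numbers $w_i$ and $e$ agree, so there is a homeomorphism between their surfaces $F$ that matches the edges and the numbering.

Their parameters $s_B$ and $s_W$ also agree, and the corners cut $H_B$ and $H_W$ into rectangles. So the homeomorphism extends over $\partial_0M$, matching the corners. It therefore matches the circuits, the slopes $r_1$ of $\partial P$, and the slopes $r_2$ of $\partial F$.

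It extends over a regular neighbourhood of $F\cup\partial_0M$, then over four corresponding disc faces, and finally over the two balls in (7). So the two triples are homeomorphic.

### Identification

Let $j\ge2$. By (D), the triple $(M_j,1/3,1/0)$ satisfies the hypotheses of the theorem, so the argument above gives an integer $p$ for it. Both (D) and (8) split $M_j(1/0)$ along one incompressible torus into two Seifert pieces.

This manifold is irreducible and not Seifert fibred, so both splittings are its JSJ decomposition, which is unique. A piece $D^2(2,q)$ determines $q$, since its fundamental group modulo the centre is $\mathbb Z/2*\mathbb Z/q$. Hence $\{p,p+2\}=\{j,j+2\}$, and $p=j$.

So any triple $(M,r_1,r_2)$ that gives the integer $p$ is homeomorphic to $(M_p,1/3,1/0)$. The remaining assertions follow from (D), from (8), and from the description of the fibres after (8). ∎

## References

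Numbered statements in [EW], [K] and [LOT] refer to the arXiv versions.

[BZ] S. Boyer and X. Zhang, *Reducing Dehn filling and toroidal Dehn filling*, Topology Appl. 68 (1996), 285–303.

[BEGW] J. Buhler, D. Eisenbud, R. Graham and C. Wright, *Juggling drops and descents*, Amer. Math. Monthly 101 (1994), 507–519.

[EW] M. Eudave-Muñoz and Y.-Q. Wu, *Nonhyperbolic Dehn fillings on hyperbolic 3-manifolds*, Pacific J. Math. 190 (1999), 261–275; arXiv:math/9708206.

[G] C. McA. Gordon, *Boundary slopes of punctured tori in 3-manifolds*, Trans. Amer. Math. Soc. 350 (1998), 1713–1790.

[GLi] C. McA. Gordon and R. A. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. 18 (1984), 121–144.

[GL1] C. McA. Gordon and J. Luecke, *Reducible manifolds and Dehn surgery*, Topology 35 (1996), 385–409.

[GL2] C. McA. Gordon and J. Luecke, *Non-integral toroidal Dehn surgeries*, Comm. Anal. Geom. 12 (2004), 417–485.

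[K] S. Kang, *Reducible and toroidal Dehn fillings with distance 3*, Topology 47 (2008), 277–315; arXiv:math/0609298.

[L] S. Lee, *Reducing and toroidal Dehn fillings on 3-manifolds bounded by two tori*, Math. Res. Lett. 13 (2006), 287–306.

[LOT] S. Lee, S. Oh and M. Teragaito, *Reducing Dehn fillings and small surfaces*, Proc. London Math. Soc. 92 (2006), 203–223; arXiv:math/0303156.

[O] S. Oh, *Reducible and toroidal 3-manifolds obtained by Dehn fillings*, Topology Appl. 75 (1997), 93–104.

[W] Y.-Q. Wu, *Dehn fillings producing reducible manifolds and toroidal manifolds*, Topology 37 (1998), 95–108.
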